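# Distal expansions of dense independent sets: o-minimal fields and the loss of strong dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gehret and Nell constructed a distal expansion of an ordered vector space with a dense independent set. They asked whether o-minimal fields with a dense independent set have distal expansions, and whether $(\mathbb R;+,<,H)$, with $H$ a dense Hamel basis, has a strongly dependent one. We prove that the theory of every o-minimal field with a dense independent set has a distal expansion. Under a cardinality hypothesis, the expansion exists on the given universe. We answer the second question negatively, by a general obstruction that also applies to dense pairs of o-minimal fields and to $\mathrm{DCF}_0$.

## 1. Introduction

A theory *has a distal expansion* if it is a reduct of a distal theory. Let $T$ be a complete o-minimal theory expanding ordered abelian groups. Let $T^{\mathrm{indep}}$ be the theory of pairs $(M,H)$, where $M\models T$ and $H\subseteq M$ is dense and $\operatorname{dcl}$-independent. This theory is complete [DMS] and is not distal [HN].

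### Previous results

Gehret and Nell [GN, Theorem 5.1] proved that their theory of Hamel spaces is distal. This gives a distal expansion of $T^{\mathrm{indep}}$ when $T$ is the theory of ordered vector spaces over an ordered field $C$. To my knowledge, this is the best previous result for $T^{\mathrm{indep}}$.

For *dense pairs*, distal expansions were found by Nell [N] for ordered vector spaces, by Cubides Kovacsics and Point [CP] for real closed fields, and by Fornasiero and Kaplan [FK] for all o-minimal fields. Aschenbrenner, Chernikov, Gehret and Ziegler [ACGZ] showed that $\mathrm{DCF}_0$ has a distal expansion. The particular expansions in [GN] and [FK] were shown there not to be strongly dependent.

Gehret and Nell asked two questions.

* [GN, Question 6.2] If $\mathfrak R$ is an o-minimal expansion of the real field and $H$ is dense and independent, does $(\mathfrak R,H)$ have a distal expansion?
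* [GN, Question 7.3] Does $(\mathbb R;+,<,H)$, with $H$ a dense Hamel basis, have a strongly dependent distal expansion?

### New results

**Theorem A.** *Let $T$ be any complete o-minimal theory expanding real closed fields, and let $(M,H)\models T^{\mathrm{indep}}$.*

1. *$\operatorname{Th}(M,H)$ has a distal expansion by unary functions $\delta_0,\delta_1,\dots$. The expansion has quantifier elimination once the $\emptyset$-definable functions of $T$ are named. It also defines a proper dense elementary substructure of the underlying model of $T$.*
2. *Let $\kappa$ be the number of sets, of all arities, definable with parameters in $M$. The structure $(M,H)$ itself has such an expansion if either*
   * *(i) $M$ has $\operatorname{dcl}$-rank $\kappa$ over $H$; or*
   * *(ii) there is a nonempty $\emptyset$-definable open interval $J$, possibly all of $M$, every nonempty open subinterval of which contains $\kappa$ points of $H$.*
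3. *$T^{\mathrm{indep}}$ also has a distal expansion by one unary function and one constant.*

Taking for $T$ the elementary diagram of the real closure of $C$, and forgetting multiplication, recovers the existence of a distal expansion in the vector space case.

Part (1) answers Question 6.2 for theories, which is the sense in which [FK] treats dense pairs. Part (2) gives an expansion on the same universe. On $\mathbb R$ we have $\kappa=2^{\aleph_0}$, because definable sets are Borel. So (2) covers every $H$ of size less than $2^{\aleph_0}$ when the language is countable. In any language, it covers every $H$ that meets each subinterval of some interval in $2^{\aleph_0}$ points, even if $H$ is a basis. I do not claim an expansion on the same universe when both (i) and (ii) fail.

**Theorem B.** *Suppose that a structure $\mathcal M$ defines either*

* *(a) an abelian group with an infinite definable $\mathbb Z$-linearly independent subset; or*
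* *(b) an infinite field and an infinite-dimensional vector space over it.*

*Then no distal expansion of $\operatorname{Th}(\mathcal M)$ is strongly dependent.*

Thus Question 7.3 has a negative answer, and the loss of strong dependence in [GN] and [FK] is unavoidable.

The construction uses the $T$-derivations of [FK]. Passing to iterated derivatives in order to transfer distality is a method from [CP, FK, ACGZ]. Part (3) of Theorem A is inspired by Rosenlicht's differential equations with algebraically independent solutions [R].

## 2. Preliminaries

### Distality and strong dependence

A complete theory is *distal* if its monster model satisfies the following equivalent conditions ([GN, Lemma 2.4], [CS, Theorem 21]; see also [ACGZ, §1]).

* **(Di1)** Let $(a_i)_{i\in I}$ be indiscernible, where $I=I_1+(c)+I_2$ with $I_1,I_2$ infinite. If $(a_i)_{i\ne c}$ is indiscernible over a small set $B$, then so is $(a_i)_{i\in I}$.
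* **(Di2)** For such a sequence, if $(a_i)_{i\neq c}$ is indiscernible over a finite tuple $b$, then for each formula $\varphi$ the truth value of $\varphi(a_i;b)$ is the same for all $i\in I$.
* **(Di3)** Every formula $\varphi(x;y)$ has a *strong honest definition* $\theta(x;y_1,\dots,y_r)$. That is, for every $a$ and every finite set $B$ of $y$-tuples with $|B|\ge2$, there is $\bar b\in B^r$ such that $\theta(a;\bar b)$ holds and $\theta(x;\bar b)$ implies $\varphi(x;b)\leftrightarrow\varphi(a;b)$ for all $b\in B$.

O-minimal theories are distal, and naming constants preserves distality [S].

An *ict-pattern of depth* $d\le\omega$ in a finite tuple $x$ consists of formulas $\psi_k(x;y_k)$ and parameters $b_{k,i}$, for $k<d$ and $i<\omega$, such that
$$\{\psi_k(x;b_{k,\eta(k)}):k<d\}\cup\{\neg\psi_k(x;b_{k,i}):k<d,\ i\neq\eta(k)\}$$
is consistent for every $\eta:d\to\omega$. A theory is *strongly dependent* if it has no ict-pattern of depth $\omega$ [Sh].

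### $T$-derivations

Until the end of §4, $T$ is a complete o-minimal $L$-theory expanding real closed fields. We assume that $L$ has a symbol for each $\emptyset$-definable function. Then $T$ has quantifier elimination, the substructures of a model are exactly its definably closed subsets, and they are elementary. The terms $\operatorname{dcl}$, rank and independence always refer to $L$.

We use a standard consequence of cell decomposition. If $\bar a$ is independent over $K$, then every $K$-definable set containing $\bar a$ contains it in its interior. Moreover, every $K$-definable function defined at $\bar a$ is $C^2$ on a $K$-definable open neighbourhood of $\bar a$.

A map $\delta:M\to M$ is a *$T$-derivation* if
$$\delta f(\bar a)=\sum_i\partial_if(\bar a)\,\delta a_i$$
for every $\emptyset$-definable $C^1$ function $f$ with open domain and every $\bar a$ in that domain.

Each element of $\operatorname{dcl}(X)$ has the form $f(\bar a)$, with $f$ of this kind and $\bar a$ an independent tuple from $X$. This gives the first two facts below. The third follows from [FK, Lemma 2.13].

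* **(D1)** If $x\in\operatorname{dcl}(a_1,\dots,a_r)$, there are $\lambda_i\in\operatorname{dcl}(a_1,\dots,a_r)$ such that $\delta x=\sum_i\lambda_i\delta a_i$ for *every* $T$-derivation $\delta$. In particular, if $\delta X\subseteq\operatorname{dcl}(X)$, then $\operatorname{dcl}(X)$ is closed under $\delta$.
* **(D2)** If an $L$-embedding between models with $T$-derivations commutes with the derivations on $X$, then it does so on $\operatorname{dcl}(X)$.
* **(D3)** Every map from an independent subset of $M$ into $M$ extends to a $T$-derivation of $M$.

For an element $z$ of a field, put $\mathbf v(z)=(1,z,z^2,\dots)$. By Vandermonde's determinant, the vectors $\mathbf v(z)$ for distinct $z$ are linearly independent.

## 3. The distal expansion

### 3.1. Equations that force independence

Suppose that $M\models T$ carries $T$-derivations $\delta_0,\delta_1,\dots$, which need not commute. Put
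$$\widehat H(M)=\{x\in M:\ \delta_0x\ne0\ \text{ and }\ \delta_kx=x^k\delta_0x\ \text{ for all }k\}.$$

**Lemma 3.1.** *If $K\subseteq M$ is definably closed and closed under all $\delta_k$, then $\widehat H(M)\setminus K$ is independent over $K$.*

*Proof.* Write $Dx=(\delta_kx)_{k\in\mathbb N}$, so that $Dh=(\delta_0h)\mathbf v(h)$ for $h\in\widehat H(M)$. Suppose that $h,h_1,\dots,h_n$ are distinct elements of $\widehat H(M)\setminus K$, and that $h\in\operatorname{dcl}(h_1,\dots,h_n,c_1,\dots,c_r)$ with $c_l\in K$.

Let $\Omega$ be an algebraic closure of the field $M$. Let $W\subseteq\Omega^{\mathbb N}$ be the $\Omega$-span of $Dc_1,\dots,Dc_r$. By (D1), for suitable $\lambda_i\in M$,
$$(\delta_0h)\,\mathbf v(h)-\sum_i\lambda_i(\delta_0h_i)\,\mathbf v(h_i)\in W. \tag{3.1}$$

Let $W'=W\cap\operatorname{span}_\Omega\{\mathbf v(z):z\in\Omega\}$. Each element of $W'$ is uniquely a finite linear combination of vectors $\mathbf v(z)$. Let $Z$ be the set of those $z$ that occur with nonzero coefficient in some element of $W'$. Since $W'$ is finite-dimensional, $Z$ is finite. By (3.1), $h\in Z$.

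Let $\sigma\in\operatorname{Aut}(\Omega/K)$ act coordinatewise on $\Omega^{\mathbb N}$. It preserves $W$, because $Dc_l\in K^{\mathbb N}$, and it sends $\mathbf v(z)$ to $\mathbf v(\sigma z)$. Hence it preserves $Z$. So $h$ has a finite orbit and is algebraic over $K$. Since $K$ is definably closed, $h\in K$, a contradiction. ∎

### 3.2. The axioms and their models

Fix an $\emptyset$-definable open interval $J$, which may be empty or the whole line. Call a pair $(x,u)$ *admissible* if $u\neq0$ and either $x\in J$ or $u=1$.

Let $L^\Delta=L\cup\{\delta_k:k\in\mathbb N\}$. Let $T_J$ be the $L^\Delta\cup\{H\}$-theory consisting of $T$ and the following first-order schemes.

* **(A1)** Each $\delta_k$ is a $T$-derivation.
* **(A2)** If $h\in H$, then $(h,\delta_0h)$ is admissible and $\delta_kh=h^k\delta_0h$ for all $k$.
* **(A3)** Let $m,n,N\ge0$, and let $U=U_1\times\dots\times U_{m+n}$ be a nonempty open box, with coordinates $(\bar x,\bar y)$. Let $f_i,g_{jk}:U\to M$ be $L$-definable with parameters, for $1\le i\le m$, $1\le j\le n$ and $0\le k\le N$. Suppose that each $(x_i,f_i(\bar x,\bar y))$ is admissible throughout $U$. Then there is $(\bar h,\bar y)\in U$ such that, for all these $i,j,k$,
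$$h_i\in H,\qquad \delta_0h_i=f_i(\bar h,\bar y),\qquad y_j\notin H,\qquad \delta_ky_j=g_{jk}(\bar h,\bar y).$$

In a model of $T_J$, the set $H$ is dense by (A3) with $f_1=1$. It is contained in $\widehat H(M)$, which is disjoint from $\operatorname{dcl}(\emptyset)$, so it is independent by Lemma 3.1.

The kernel of $\delta_0$ is definably closed by (D1), dense by (A3), and disjoint from $H$. It is therefore a proper dense elementary $L$-substructure.

**Proposition 3.2.** *Let $(M,H)\models T^{\mathrm{indep}}$. Under hypothesis (i) of Theorem A, it expands to a model of $T_\emptyset$. Under hypothesis (ii), it expands to a model of $T_J$.*

*Proof.* There are at most $\kappa$ instances of (A3) over $M$. We treat one at each stage $\alpha<\kappa$, making finitely many choices per stage. At any time, fewer than $\kappa$ elements have been chosen.

*Case (i).* Here $J=\emptyset$, so every $f_i$ is constantly $1$. Prescribe $\delta_kh=h^k$ for all $h\in H$.

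At a given stage, choose any $h_i\in H\cap U_i$. Choose the elements $y_j\in U_{m+j}$ successively, each outside the definable closure of $H$ and all previously chosen $y$'s. This is possible because that closure is a proper subfield, by (i), and a proper subfield of an ordered field contains no interval.

Prescribe $\delta_ky_j=g_{jk}(\bar h,\bar y)$ for $k\le N$, and $\delta_ky_j=0$ for $k>N$. The set consisting of $H$ and all chosen $y$'s is independent, so (D3) supplies the derivations.

*Case (ii).* We construct $u:H\to M^\times$, with $u=1$ on $H\setminus J$. We then use (D3) to obtain $T$-derivations with
$$\delta_kh=h^ku(h)\qquad(h\in H). \tag{3.2}$$
Fix an $\emptyset$-definable semialgebraic $C^1$ bijection $\phi:J\to M$ with $\phi'>0$. Call a point of $H\cap J$ *fresh* if it has not yet been chosen. By (ii), the fresh points are always dense in $J$.

At a given stage, first choose $h_1,\dots,h_m$ successively. If $U_i$ meets $J$, take a fresh $h_i\in U_i$. Otherwise take any $h_i\in H\cap U_i$.

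Next, for each $j$, successively choose fresh points $z_{j,0},\dots,z_{j,N+1}$ such that
$$y_j:=\sum_{l=0}^{N+1}\phi(z_{j,l})\in U_{m+j}.$$
All but the last can be arbitrary, and the last need only lie in a certain nonempty open subinterval of $J$.

We have $y_j\notin H$. Otherwise, independence of $H$ would force $y_j=z_{j,l}$ for some $l$. Then, for $l'\ne l$, the element $z_{j,l'}$ would be definable from the other $z$'s, which is impossible.

Set $u(h_i)=f_i(\bar h,\bar y)$. By admissibility, this value is nonzero, and it equals $1$ when $h_i\notin J$.

For each $j$, consider the linear system
$$\sum_{l=0}^{N+1}w_l\,z_{j,l}^{\,k}=g_{jk}(\bar h,\bar y)\qquad(0\le k\le N).$$
All maximal minors of its $(N+1)\times(N+2)$ matrix are nonzero. So the system is solvable, and its kernel is spanned by a vector with no zero entry. Adding a suitable multiple of this vector gives a solution with every $w_l\neq0$. Set $u(z_{j,l})=w_l/\phi'(z_{j,l})$.

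Any $T$-derivations satisfying (3.2) will then satisfy
$$\delta_ky_j=\sum_l\phi'(z_{j,l})\,z_{j,l}^{\,k}\,u(z_{j,l})=g_{jk}(\bar h,\bar y)\qquad(k\le N).$$
This secures the given instance of (A3). After all stages, set $u=1$ wherever it is still undefined. ∎

### 3.3. Quantifier elimination

From now on, assume that $T_J$ is consistent.

**Proposition 3.3.** *$T_J$ has quantifier elimination and is complete.*

*Proof.* Let $E,M\models T_J$ have a common substructure $K$, with $M$ being $(|E|+|L|)^+$-saturated. It suffices to embed $E$ into $M$ over $K$.

By Lemma 3.1, we can extend $\widehat H(E)\setminus K$ to a $\operatorname{dcl}$-basis $B$ of $E$ over $K$. For $b\in B$ and $k\in\mathbb N$, choose an $L(K)$-term $t_{b,k}$ with $\delta_kb=t_{b,k}(B)$. Consider the following conditions on variables $x_B=(x_b)_{b\in B}$:

* the formulas in $\operatorname{tp}_L(B/K)$;
* $H(x_b)$ and $\delta_0x_b=t_{b,0}(x_B)$, for $b\in B\cap H(E)$;
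* $\neg H(x_b)$ and $\delta_kx_b=t_{b,k}(x_B)$ for all $k$, for $b\in B\setminus H(E)$.

Take finitely many of these conditions. For each equation of the second kind among them, add the formula "$(x_b,t_{b,0}(x_B))$ is admissible", which belongs to $\operatorname{tp}_L(B/K)$.

Only finitely many variables occur. Since $B$ is independent over $K$, the chosen $L(K)$-formulas define a set with nonempty interior in these variables. This holds in $E$, hence in $K$, hence in $M$. Apply (A3) to an open box inside this set, using $f_i=1$ or $g_{jk}=0$ wherever no equation was specified. This satisfies the chosen conditions.

By saturation, all the conditions are realized in $M$. A realization gives an $L$-embedding $\iota:E\to M$ over $K$. It commutes with every $\delta_k$ on $K\cup B$; for $b\in B\cap H(E)$ and $k>0$, this follows from (A2). By (D2), $\iota$ is an $L^\Delta$-embedding.

By construction, $\iota$ preserves $H$ and its complement on $K\cup B$. If $x\in E\setminus(K\cup B)$, then $x\notin\widehat H(E)$, so $\iota x\notin\widehat H(M)$. Thus neither $x$ nor $\iota x$ lies in $H$. So $\iota$ is the required embedding.

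Finally, every model contains the substructure $\operatorname{dcl}(\emptyset)$, with zero derivations and empty $H$. This gives completeness. ∎

### 3.4. Distality

**Proposition 3.4.** *$T_J$ is distal.*

*Proof.* Work in a monster model, and let $(a_i)_{i\in I}$, $c$ and $b$ be as in (Di2). By quantifier elimination, it suffices to treat atomic formulas.

For a tuple $a$, let $\nabla a$ be the tuple of all $\delta_{k_1}\cdots\delta_{k_r}a$, with $r\geq0$. By (D1), $a$ generates the substructure $\operatorname{dcl}(\nabla a)$. By (D2), $\operatorname{tp}_L(\nabla a)$ determines the quantifier-free $L^\Delta$-type of $a$.

The sequence $(\nabla a_i)_{i\in I}$ is $L$-indiscernible, and $(\nabla a_i)_{i\ne c}$ is $L$-indiscernible over $\nabla b$. Apply (Di1) for $T$ to each finite set of coordinates. It follows that the whole sequence is $L$-indiscernible over $\nabla b$. Therefore:

> $(*)$ For each $r$, the quantifier-free $L^\Delta$-type of $(a_{i_1},\dots,a_{i_r},b)$ is the same for all $i_1<\dots<i_r$ in $I$.

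This handles the atomic formulas not involving $H$. It remains to treat $H(z_i)$, where $z_i=t(a_i,b)$ for an $L^\Delta$-term $t$.

We may assume that some $z_i$ lies in $H$. Then every $z_i$ lies in $\widehat H$, by $(*)$. Also by $(*)$, the $z_i$ are either all equal or pairwise distinct. In the first case we are done, so assume that they are distinct.

Let $K$ be the substructure generated by all the $a_i$. Write $z_c=F(\nabla a_c,b')$, with $F$ an $L$-term and $b'$ a finite subtuple of $\nabla b$. By $(*)$,
$$z_i=F(\nabla a_i,b')\in\operatorname{dcl}(Kb')\qquad\text{for all }i.$$
By Lemma 3.1, the $z_i$ outside $K$ are independent over $K$. There are therefore at most $|b'|$ of them, so some $z_i$ belongs to $K$.

Adding a dummy variable if necessary, we obtain an $L^\Delta$-term $s$, indices $i_1<\dots<i_r$, and $p\le r$ such that
$$z_{i_p}=s(a_{i_1},\dots,a_{i_r}).$$
By $(*)$, this equation holds for every increasing $r$-tuple of indices.

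Choose one such tuple with $i_p=c$, and another with $i_p=j\ne c$. Since $(a_i)_{i\in I}$ is indiscernible in the full language, $H(z_c)\leftrightarrow H(z_j)$. By hypothesis, the truth value of $H(z_i)$ is constant for $i\ne c$. Hence it is constant on $I$. ∎

**Proof of Theorem A(1) and (2).** Part (2) follows from Propositions 3.2–3.4 and the remarks after the axioms.

For (1), let $\lambda=|M|+|L|$. By compactness, build an elementary chain $(M_n,H_n)_{n<\omega}$ of extensions of $(M,H)$, each of size $\lambda$, such that every nonempty open interval with endpoints in $M_n$ contains $\lambda$ points of $H_{n+1}$. The union satisfies (ii), with $\kappa=\lambda$ and $J$ the whole line. Now apply (2). ∎

## 4. One derivation suffices

We use the following results of [FK, §4]. The theory of models of $T$ with one $T$-derivation $\delta$ has a model completion $T^\delta_G$, which is complete and distal. In its models, if $X\subseteq M^{2}$ is $L$-definable with parameters and its first projection has nonempty interior, then $(x,\delta x)\in X$ for some $x$.

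By (D3), there is a model of $T$ with a $T$-derivation and an element $a$ such that $a,\delta a,\delta^2a,\dots$ are independent. Extend it to $(M,\delta)\models T^\delta_G$.

**Proposition 4.1.** *The set $H_a=\{x\in M:\delta x=x^3+a\}$ is dense and independent.*

*Proof.* Density follows from the quoted property of $T^\delta_G$.

If $H_a$ is not independent, there are distinct $h,h_1,\dots,h_n\in H_a$, with $n\ge0$, such that $\bar h=(h_1,\dots,h_n)$ is independent and $h=f(\bar h)$ for an $\emptyset$-definable function $f$. Put $K=\operatorname{dcl}(\bar h)$.

We have $a\notin K$. Otherwise $K$ would be closed under $\delta$ by (D1), and would contain every $\delta^ia$, although it has finite rank.

The chain rule gives
$$f(\bar h)^3+a=\sum_i\partial_if(\bar h)\,(h_i^3+a).$$
Since $1$ and $a$ are linearly independent over $K$,
$$\sum_i\partial_if(\bar h)=1,\qquad\sum_ih_i^3\,\partial_if(\bar h)=f(\bar h)^3 .$$
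In particular $n\ge1$. As $\bar h$ is independent, both identities hold on an open neighbourhood $V$ of $\bar h$ on which $f$ is $C^2$.

Let $X_k=\sum_ix_i^k\partial_i$, and let $S$ be the set of $k\in\mathbb N$ such that $X_kf=f^k$ on $V$, where $f^k$ is the $k$-th power. We have shown that $0,3\in S$. For distinct $k,l\in S$,
$$(l-k)X_{k+l-1}f=[X_k,X_l]f=X_k(f^l)-X_l(f^k)=(l-k)f^{k+l-1},$$
so $k+l-1\in S$.

The pair $(0,3)$ gives $2\in S$, and then $(0,2)$ gives $1\in S$. The pairs $(2,l)$ with $l\ge3$ give all larger integers. Thus $S=\mathbb N$. Evaluating at $\bar h$ yields
$$\mathbf v(h)=\sum_i\partial_if(\bar h)\,\mathbf v(h_i),$$
which contradicts linear independence. ∎

The structure $(M,\delta,a)$ is distal and defines $H_a$ without parameters. Since $T^{\mathrm{indep}}$ is complete [DMS], this proves Theorem A(3).

## 5. The obstruction to strong dependence

In this section the theory is arbitrary. Write $[n]=\{1,\dots,n\}$.

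**Definition 5.1.** A complete theory *has uniform grids* if there are a finite tuple of variables $x$ and formulas $E_k(x,x';w_k)$, for $k\in\mathbb N$, with the following property. For every $n\ge1$, some model contains $x$-tuples $g(s)$, for $s\in\mathbb N^n$, and parameters $e_A$, for $A\subsetneq[n]$, such that for all $s,t,A$:

* **(G1)** if $s_j=t_j$ for all $j\notin A$, then $E_{|A|}(g(s),g(t);e_A)$ holds;
* **(G2)** if $s_j\neq t_j$ for all $j\in[n]$, then $E_{|A|}(g(s),g(t);e_A)$ fails.

The essential point is that neither $x$ nor $E_k$ depends on $n$. By compactness, having uniform grids passes to expansions.

**Theorem 5.2.** *A distal theory with uniform grids is not strongly dependent.*

*Proof.* For each $k$, fix a strong honest definition $\theta_k$ of $E_k$, with $x$ as the object variable and $(x',w_k)$ as the parameter variable. Let $r_k$ be its number of parameter slots. These choices do not depend on $n$.

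Fix $n$. We will show that $\theta_0,\dots,\theta_{n-1}$ cut some box in the grid in $n$ different coordinate directions.

**Step 1: an indiscernible grid.** We may assume that $g$ is defined on $\mathbb Q^n$, satisfies (G1) and (G2), and has the following property.

> **(I)** The type of $(g(s^1),\dots,g(s^r))$ over all the $e_A$ depends only on the order types of the $n$ tuples $(s^1_j,\dots,s^r_j)$, for $j\in[n]$.

Indeed, consider finitely many formulas over the $e_A$, each in at most $r$ grid points. Colour each product of $n$ subsets of $\mathbb N$ of size $r$ by the truth values of these formulas on its image under $g$, enumerated lexicographically. The finite product Ramsey theorem gives arbitrarily large finite sets $Y_1,\dots,Y_n$ on which the colouring is constant. After deleting the $r$ largest points of each $Y_j$, the resulting subgrid satisfies (I) for these formulas. Conditions (G1) and (G2) pass to subgrids, so compactness applies.

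A *box* will mean a product $U=\prod_jU_j$ of nonempty open intervals of $\mathbb Q$ with rational endpoints. For a tuple $\bar s=(s^1,\dots,s^{r_k})$ of points of $\mathbb Q^n$, let $\pi_j(\bar s)$ be the set of their $j$-th coordinates. Write
$$P_k(t;\bar s,A)\quad\text{for}\quad\theta_k\bigl(g(t);(g(s^1),e_A),\dots,(g(s^{r_k}),e_A)\bigr).$$

**Step 2: finding the directions.** We claim that for each $m\le n$ there are a box $U$, distinct indices $j_0,\dots,j_{m-1}$, numbers $c_k\in U_{j_k}$ and tuples $\bar s_k$ such that the following hold for each $k<m$. Here $A_k=\{j_0,\dots,j_{k-1}\}$.

1. $\pi_j(\bar s_k)\cap U_j$ is empty for $j\ne j_k$, and equals $\{c_k\}$ for $j=j_k$.
2. $P_k(t;\bar s_k,A_k)$ is constant on each of $\{t\in U:t_{j_k}<c_k\}$ and $\{t\in U:t_{j_k}>c_k\}$, with opposite truth values.

For $m=0$, take any box. Suppose the claim holds for some $m<n$, and put $A=\{j_0,\dots,j_{m-1}\}$.

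Choose $S\subseteq\mathbb Q^n$ of size $r_m+2$ such that distinct points of $S$ differ in every coordinate, and every $s\in S$ satisfies
$$s_j\notin U_j\quad(j\in A),\qquad s_j\in U_j\quad(j\notin A).$$
By (G1) and (G2), $g$ is injective on $S$. Choose $t\in U$ differing in every coordinate from every point of $S$. By (G2), $E_m(g(t),g(s);e_A)$ fails for all $s\in S$.

Apply (Di3) to $g(t)$ and $\{(g(s),e_A):s\in S\}$. We obtain $\bar s\in S^{r_m}$ such that $P_m(t;\bar s,A)$ holds and
$$P_m(u;\bar s,A)\ \Longrightarrow\ \neg E_m(g(u),g(s);e_A)\qquad(u\in\mathbb Q^n,\ s\in S). \tag{5.1}$$

Pick $s^*\in S$ not occurring in $\bar s$. Define $t'\in U$ by $t'_j=t_j$ for $j\in A$, and $t'_j=s^*_j$ for $j\notin A$. By (G1), $E_m(g(t'),g(s^*);e_A)$ holds. Hence $P_m(t';\bar s,A)$ fails, by (5.1).

Remove from $U$ the hyperplanes $\{u:u_j=c\}$, for $j\in[n]$ and $c\in\pi_j(\bar s)$. What remains is a finite rectangular array of boxes. By (I), $P_m(\,\cdot\,;\bar s,A)$ is constant on each of them.

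Neither $t$ nor $t'$ lies on a removed hyperplane, so both truth values occur. Therefore two boxes that share a wall have opposite truth values. Let this wall lie in the hyperplane $u_{j_m}=c_m$.

For $j\in A$ we have $\pi_j(\bar s)\cap U_j=\emptyset$, so $U$ was not subdivided in direction $j$. In particular, $j_m\notin A$.

Let $U'$ be the box formed by these two boxes and the wall between them, and set $\bar s_m=\bar s$. Conditions 1 and 2 hold on $U'$ for $k=m$. They persist for $k<m$, because $U'\subseteq U$ and $U'_{j_k}=U_{j_k}$. This proves the claim.

**Step 3: moving the walls.** Take the data of Step 2 for $m=n$. For $c\in U_{j_k}$, form $\bar s_k[c]$ from $\bar s_k$ by changing every $j_k$-th coordinate equal to $c_k$ into $c$.

Let $t\in U$ with $t_{j_k}\ne c$. Choose $t'\in U$ with $t'_{j_k}$ on the same side of $c_k$ as $t_{j_k}$ is of $c$. By condition 1, the tuples $(t,\bar s_k[c])$ and $(t',\bar s_k)$ have the same order type in every coordinate. By (I) and condition 2, $P_k(t;\bar s_k[c],A_k)$ therefore has one truth value when $t_{j_k}<c$ and the opposite value when $t_{j_k}>c$. These two values do not depend on $c$.

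Choose $c_{k,0}<c_{k,1}<\cdots$ in $U_{j_k}$. Let $d_{k,i}$ be the parameter tuple for $\theta_k$ given by $\bar s_k[c_{k,i}]$ and $e_{A_k}$. Define
$$\psi_k(x;z,z')\ :=\ \neg\bigl(\theta_k(x;z)\leftrightarrow\theta_k(x;z')\bigr).$$
For $t\in U$ with $t_{j_k}$ different from all the $c_{k,i}$, we have
$$\psi_k(g(t);d_{k,i},d_{k,i+1})\iff c_{k,i}<t_{j_k}<c_{k,i+1}.$$
The indices $j_k$ are distinct, so the coordinates $t_{j_k}$ can be chosen independently. Hence $\psi_0,\dots,\psi_{n-1}$ form an ict-pattern of depth $n$.

The formulas $\psi_k$ do not depend on $n$. By compactness, they form an ict-pattern of depth $\omega$. ∎

**Proof of Theorem B.** By Theorem 5.2, it suffices to find uniform grids in $\operatorname{Th}(\mathcal M)$. Any parameters needed to define the given objects are included in the $e_A$.

(a) Let $H$ be the independent subset. Let $E_k(x,x')$ say that $x-x'$ is a sum of $k$ elements of $H-H$. For $k=0$ this means $x=x'$. Choose distinct $h_{j,i}\in H$, for $j\in[n]$ and $i\in\mathbb N$, and put
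$$g(s)=\sum_{j=1}^nh_{j,s_j}.$$
Condition (G1) is immediate. If $s$ and $t$ differ in every coordinate, the unique expression of $g(s)-g(t)$ in terms of $H$ involves $2n$ elements. It is therefore not a sum of fewer than $n$ elements of $H-H$. This gives (G2).

(b) Let $F$ be the field. Let $E_k(x,x';w_1,\dots,w_k)$ say that $x-x'\in Fw_1+\dots+Fw_k$. Choose distinct $p_0,p_1,\ldots\in F$ and linearly independent vectors $v_1,\dots,v_n$. Put
$$g(s)=\sum_{j=1}^np_{s_j}v_j,\qquad e_A=(v_j)_{j\in A}.$$
Then $E_{|A|}(g(s),g(t);e_A)$ holds exactly when $s$ and $t$ agree outside $A$. This gives both conditions. ∎

**Corollary 5.3.** *Each of the following theories is strongly dependent and has a distal expansion, but has no strongly dependent distal expansion:*

1. *$\operatorname{Th}(\mathbb R;+,<,H)$, for $H$ a dense Hamel basis;*
2. *the theory of dense pairs of models of any complete o-minimal theory expanding real closed fields;*
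3. *the $\omega$-stable theory $\mathrm{DCF}_0$.*

*Proof.* Strong dependence follows from [DMS, 2.28], from [BDO], and from superstability [Sh], respectively. Distal expansions exist by [GN], [FK] and [ACGZ].

Theorem B(a) applies to the first theory. Theorem B(b) applies to the other two, since in each the field is transcendental, hence infinite-dimensional, over an infinite definable subfield. That subfield is the smaller model in (2) and the field of constants in (3). ∎
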